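\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cU{{\mathcal U}}
\def\cV{{\mathcal V}}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof that Lyapunov minimizing measures of typical $C^2$ expanding maps are periodic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Huang, Xu and Yang: an open and dense set of $C^2$ expanding circle maps have a unique Lyapunov minimizing measure, carried by a periodic orbit.

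The orbit is obtained in one step, as a cycle of a self-map of a finite set. The Bressaud--Quas theorem, the recursive splitting of orbits and structural stability are not needed.
\end{abstract}

\section{Introduction}

\subsection{Main theorem}

Yuan and Hunt \cite{YH} conjectured that, over a hyperbolic system, a typical regular function is optimized by a periodic orbit. For expanding maps and Lipschitz functions this is a theorem of Contreras \cite{C}. Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} found a more direct proof, which also covers $C^1$ functions; see Bochi's exposition \cite{Bo}. More recent work treats smoother functions \cite{GSZ}, joint perturbations of the map and the function \cite{HHJL}, and prevalence \cite{HKL}. In these results the function can be varied independently of the map. For Lyapunov exponents, studied by Contreras, Lopes and Thieullen \cite{CLT}, the map determines the function.

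Write $\TT=\RR/\ZZ$. A $C^1$ map $T:\TT\to\TT$ is \emph{expanding} if $|DT^N|>1$ everywhere for some $N\ge1$. The $C^2$ expanding maps, with the $C^2$ topology, form the space $\cE^2(\TT)$. For a $T$-invariant Borel probability measure $\mu$, set
$$\lambda_T(\mu)=\int\log|DT|\,d\mu,\qquad \alpha(T)=\min_\mu\lambda_T(\mu).$$
The minimum exists by weak$^*$ compactness, and the measures attaining it are called \emph{Lyapunov minimizing}. The following is the main theorem of \cite{HXY}. It settles the $C^2$ case of a conjecture of Jenkinson and Morris \cite{JM}.

\begin{theoremalph}[Huang--Xu--Yang]\label{Thm:main}
The space $\cE^2(\TT)$ has an open and dense subset $\cU$ such that every $T\in\cU$ has exactly one Lyapunov minimizing measure, and this measure is supported on a periodic orbit.
\end{theoremalph}

Our purpose is to give a simpler proof, which quotes no result from ergodic optimization or hyperbolic dynamics.

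\subsection{Discussion of the proof and of earlier work}

We keep the general plan of \cite{YH,C,HLMXZ,HXY}. One replaces $\log|DT|-\alpha(T)$ by a cohomologous function $F\ge0$ that vanishes on a compact invariant set $E$. One then finds a periodic orbit $\Gamma$ whose \emph{cost} $\sum_{p\in\Gamma}F(p)$ is much smaller than the distances between its points, and perturbs near $\Gamma$.

The main difficulty is to find $\Gamma$. In \cite{HXY} it is supplied by \cite[Proposition 3.1]{HLMXZ}. The proof of that proposition starts from the theorem of Bressaud and Quas \cite{BQ}, which uses entropy to approximate $E$ by periodic orbits at a superpolynomial rate. It then repeatedly cuts the orbit at a close pair of points and closes the shorter piece by shadowing, keeping track of the accumulated error.

We replace both stages by one observation. To prove density in $\cE^2(\TT)$ we may take $T$ smooth. Then $DF$ has bounded variation, so the Lipschitz constants of $F$ on the components of $\TT\setminus E$ are \emph{summable}. Hence $\Gamma$ need not be very close to $E$. If its points are $r$ apart, it may stray from $E$ by a fixed multiple of $r$, provided that it is much more accurate near finitely many points. This is easy to arrange (Proposition~\ref{Pro:orbit}).

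The perturbation step also becomes short. An explicit coboundary (Lemma~\ref{Lem:criterion}) replaces the decomposition of orbits into excursions used in \cite{HXY}. The hypotheses of that lemma persist under perturbation, so no conjugacy between nearby maps is required. Our perturbation is smooth from the start, so there is no intermediate theorem in the $C^{1,1}$ topology and no smoothing step.

Several ingredients are known. Ma\~n\'e's lemma and its proof by an extremum over preimages are classical \cite{Bou,CLT}, and so is the semiconcavity of the resulting function; see Gao \cite{Gao}. Separated periodic orbits appear as cycles of finite graphs in \cite{BZ16}. Reductions to finitely many special points of the circle occur, in other forms, in \cite{Bre,HJ,GSZ}. Lemma~\ref{Lem:criterion} is a variant of the locking criteria of \cite{YH,BZ15,HLMXZ}, and the idea of lowering $\log|DT|$ by the same amount at every point of $\Gamma$ is from \cite{HXY}. What appears to be new is the construction of $\Gamma$ from summability.

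The construction uses smooth approximation and dimension one. We make no claim about the $C^{1,\chi}$ and higher-dimensional variants also stated in \cite{HXY}.

\section{Proof of Theorem~\ref{Thm:main}}

We write $d$ for the distance on $\TT$, $|J|$ for the length of an arc $J$, and $\|\cdot\|$ for the supremum norm. A set is \emph{$r$-separated} if any two distinct points of it are at distance at least $r$. The invariant probability measure on a periodic orbit $\Gamma$ is denoted by $\delta_\Gamma$.

Unless stated otherwise, $T$ is a $C^\infty$ self-map of $\TT$ with $|DT|>1$ everywhere. We reduce to this case in Subsection~\ref{Sub:perturbation}. Fix $\kappa$ with $1<\kappa<\min|DT|$, and put $f=\log|DT|$ and $\alpha=\alpha(T)$.

We begin with the usual distortion estimate. Lift $T$ to a diffeomorphism $\widetilde T$ of $\RR$, let $\tau$ be its inverse, and define
$$v_n(x)=\log|D\widetilde T^n(\tau^nx)|,\qquad x\in\RR,\ n\ge0.$$
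Then $v_0=0$ and $v_{n+1}=(v_n+f)\circ\tau$, so
\begin{align*}
\|Dv_{n+1}\|&\le\kappa^{-1}(\|Dv_n\|+\|Df\|),\\
\|D^2v_{n+1}\|&\le\kappa^{-2}(\|D^2v_n\|+\|D^2f\|)+\|D^2\tau\|(\|Dv_n\|+\|Df\|).
\end{align*}
Since $\kappa>1$, there is $M>0$ such that
\begin{equation}\label{f.distortion}
\|Dv_n\|\le M\quad\text{and}\quad\|D^2v_n\|\le M\qquad\text{for all }n\ge0.
\end{equation}

The bound on second derivatives gives the last assertion in the following form of Ma\~n\'e's lemma.

\begin{lem}\label{Lem:Mane}
There are an $M$-Lipschitz function $u:\TT\to\RR$ and a nonempty compact set $E\ne\TT$ with $T(E)\subset E$ such that
$$F=\log|DT|+u-u\circ T-\alpha$$
is nonnegative and vanishes on $E$. Moreover, if $\cI$ is the family of components of $\TT\setminus E$ and $\ell_I=\operatorname{ess\,sup}_I|DF|$, then
\begin{equation}\label{f.summable}
\sum_{I\in\cI}\ell_I<\infty.
\end{equation}
\end{lem}

\begin{proof}
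Define
$$u(x)=\inf\{\log|DT^n(y)|-n\alpha:\ n\ge0,\ T^ny=x\}.$$
As a periodic function on $\RR$, this is the infimum of the functions $v_n(x+k)-n\alpha$ over $n\ge0$ and $k\in\ZZ$.

To see that $u$ is finite, let $n\ge1$ and $x\in\RR$. The function $z-\tau^nz$ has derivative at least $1-\kappa^{-1}$, so it takes an integer value at some $z$ with $|z-x|\le\kappa/(\kappa-1)$. This $z$ projects to a fixed point of $T^n$, and hence $v_n(z)\ge n\alpha$. By \eqref{f.distortion}, $v_n(x)-n\alpha\ge-M\kappa/(\kappa-1)$.

Taking infima, we see from \eqref{f.distortion} that $u$ is $M$-Lipschitz and that $u(x)-Mx^2/2$ is concave. Extending an orbit segment by one step gives $u(Tx)\le u(x)+f(x)-\alpha$, that is, $F\ge0$.

A Lyapunov minimizing measure gives $F$ integral zero, so $F$ vanishes on its support. Let $E$ be this support, unless it is the whole circle. In that case $F\equiv0$, and we let $E$ consist of a fixed point of $T$.

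By the concavity above, $Du$ agrees almost everywhere with a function of bounded variation on $\TT$. Therefore $DF=Df+Du-(Du\circ T)\,DT$ also agrees almost everywhere with such a function, say $g$. For $I\in\cI$ we have $\int_Ig=0$, because $F$ vanishes at the endpoints of $I$. So $g$ takes both a nonnegative and a nonpositive value in $I$, and $\ell_I$ is at most the variation of $g$ on $I$. Summing over the disjoint arcs $I$ proves \eqref{f.summable}.
\end{proof}

\subsection{Separated periodic orbits with small cost}

Fix $u$, $F$ and $E$ as in Lemma~\ref{Lem:Mane}.

\begin{pro}\label{Pro:orbit}
Let $\eta>0$. For every sufficiently small $r>0$, the map $T$ has an $r$-separated periodic orbit $\Gamma$ with
$$\sum_{p\in\Gamma}F(p)<\eta r.$$
\end{pro}

\begin{proof}
We cover $E$ by separated arcs with a Markov property, and choose a successor for each arc.

\paragraph{Cells at scale $r$.}
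Fix a nonempty open arc $W$ whose closure misses $E$, and let $r\le|W|$. Call a component of $T^{-n}W$, for any $n\ge0$, a \emph{hole} if its length is at least $r$. There are finitely many holes, $W$ is one of them, and none meets $E$. Removing them from $\TT$ leaves finitely many disjoint closed arcs, possibly points, which we call \emph{cells}. Any arc joining two different cells contains a hole, so different cells are at distance at least $r$.

\begin{Claim}
There is $C>0$, depending only on $T$ and $W$, such that the following hold for all small $r$.
\begin{enumerate}
\item Every cell has length at most $Cr$.
\item If $J,J'$ are cells, $a\in J\cap E$ and $Ta\in J'$, then the inverse branch of $T$ on $J'$ that sends $Ta$ to $a$ maps $J'$ into $J$.
\end{enumerate}
\end{Claim}

\begin{proof}[Proof of the Claim]
Put $B=2\|DT\|$. Lift a cell $J$ of positive length to $\RR$, and take the least $n$ with $|\widetilde T^nJ|\ge2$. The interval $\widetilde T^nJ$ has length at most $B$ and contains a lift of $W$. Thus $J$ contains a component $V$ of $T^{-n}W$, and \eqref{f.distortion} gives $|V|/|J|\ge e^{-MB}|W|/B$. Since $V$ was not removed, $|V|<r$. This proves the first item with $C=Be^{MB}/|W|$.

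For the second item, let $J''$ be the image of $J'$ under the branch. It is an arc through $a$ of length at most $Cr$, so it misses $W$ once $Cr<d(E,W)$. Every other hole is mapped by $T$ onto a hole, whereas $TJ''=J'$ meets no hole. Hence $J''$ misses all the holes, and $J''\subset J$.
\end{proof}

\paragraph{Finitely many prescribed points.}
By \eqref{f.summable}, we can choose a finite family $\cI_0\subset\cI$ and then an integer $m\ge1$ such that
\begin{equation}\label{f.choice}
2C\Big(\kappa^{-m}\sum_{I\in\cI_0}\ell_I+\sum_{I\in\cI\setminus\cI_0}\ell_I\Big)<\eta.
\end{equation}
Let
$$P=\{T^jb:\ 0\le j\le m,\ b\text{ is an endpoint of some }I\in\cI_0\}.$$
This finite subset of $E$ does not depend on $r$. So, for small $r$, each cell contains at most one point of $P$.

\paragraph{The periodic orbit.}
In each cell $J$ that meets $E$, mark a point $a_J\in J\cap E$. If $J$ contains a point of $P$, we mark that point. Define the \emph{successor} of $J$ to be the cell containing $Ta_J$.

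This is a self-map of the finite set of cells meeting $E$. It therefore has a cycle of distinct cells $J_i$, $i\in\ZZ/n\ZZ$. The Claim gives inverse branches $\tau_i:J_{i+1}\to J_i$ with $\tau_i(Ta_{J_i})=a_{J_i}$. The map $\tau_0\circ\dots\circ\tau_{n-1}$ has a fixed point in $J_0$, and its $T$-orbit $\Gamma$ consists of points
$$p_i\in J_i,\qquad p_i=\tau_i(p_{i+1}).$$
These points lie in distinct cells, so $\Gamma$ is $r$-separated.

\paragraph{The cost.}
Points of $\Gamma\cap E$ cost nothing. Suppose that $p_i\in I$ for some $I\in\cI$. Move inside $J_i$ from $p_i$ towards $a_{J_i}$ until reaching an endpoint $b$ of $I$, and let $s$ be the length travelled. Since $F(b)=0$,
$$F(p_i)\le\ell_I\,s,\qquad s\le Cr.$$

If $I\in\cI_0$, the marking rule shows by induction that $T^jb$ is the marked point of $J_{i+j}$ for $0\le j\le m$. Hence both $b$ and $p_i$ lie in the arc $\tau_i\circ\dots\circ\tau_{i+m-1}(J_{i+m})\subset J_i$, and we get the better bound $s\le\kappa^{-m}Cr$.

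Each $I$ occurs for at most two indices $i$, because the cells are disjoint and $J_i$ contains an endpoint of $I$. Summing over $i$ and using \eqref{f.choice}, we obtain $\sum_iF(p_i)<\eta r$.
\end{proof}

\subsection{A criterion for unique minimization}

The next lemma does not involve $T$. What matters is that $\eta$ is independent of the scale $\rho$ and of the period.

\begin{lem}\label{Lem:criterion}
Given $K\ge\kappa>1$ and $\varepsilon>0$, there is $\eta>0$ with the following property. Let $S$ be a $C^1$ self-map of $\TT$ with $\kappa\le|DS|\le K$, let $0<\rho<1/(2K)$, and let $\Gamma$ be a $2K\rho$-separated periodic orbit of $S$. Suppose that $G:\TT\to\RR$ is $K$-Lipschitz and that
\begin{itemize}
\item[{\rm(a)}] $G>-\eta\rho$ on $\TT$;
\item[{\rm(b)}] $\sum_{p\in\Gamma}|G(p)|<\eta\rho$;
\item[{\rm(c)}] $G(x)>\varepsilon\rho$ whenever $d(x,\Gamma)\ge\rho$.
\end{itemize}
Then $\int G\,d\nu>\int G\,d\delta_\Gamma$ for every $S$-invariant probability measure $\nu\ne\delta_\Gamma$.
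\end{lem}

\begin{proof}
Choose $\eta$ so small that $c=2\sqrt{K\eta}/(\sqrt\kappa-1)$ satisfies $3\eta+c\sqrt\kappa<\varepsilon$.

Let $A=\int G\,d\delta_\Gamma$. By (b), $|A|<\eta\rho$ and $\sum_\Gamma|G-A|<2\eta\rho$. Since $\sum_\Gamma(G-A)=0$, the partial sums of $G-A$ along $\Gamma$ define a function $v:\Gamma\to\RR$ with
$$v\circ S-v=G-A\ \text{ on }\Gamma,\qquad \max v-\min v\le2\eta\rho.$$
Let $\pi(x)$ be the point of $\Gamma$ nearest to $x$, with ties broken clockwise. Put
$$w(x)=c\sqrt{\rho\,\min\{d(x,\Gamma),\kappa\rho\}},\qquad V=w-v\circ\pi,$$
and $\widetilde G=G-A+V\circ S-V$. Then $\widetilde G=0$ on $\Gamma$. As $V$ is bounded and Borel, $\int\widetilde G\,d\nu=\int G\,d\nu-A$ for every invariant $\nu$. Since $\delta_\Gamma$ is the only invariant probability measure carried by $\Gamma$, it suffices to prove that $\widetilde G(x)>0$ whenever $t=d(x,\Gamma)>0$.

If $t\ge\rho$, then (c) and $0\le w\le c\sqrt\kappa\,\rho$ give
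$$\widetilde G(x)>\varepsilon\rho-\eta\rho-2\eta\rho-c\sqrt\kappa\,\rho>0.$$

If $0<t<\rho$, let $p=\pi(x)$. As $K\rho<1/2$, we have $\kappa t\le d(Sx,Sp)<K\rho$. By separation, $\pi(Sx)=Sp$, and so $w(Sx)\ge c\sqrt{\rho\kappa t}$. Therefore
$$\widetilde G(x)=G(x)-G(p)+w(Sx)-w(x)\ge G(x)-G(p)+2\sqrt{K\eta\rho t}.$$
This is positive, because the Lipschitz bound together with (a) and (b) gives
\[
G(p)-G(x)\le\min\{Kt,\,2\eta\rho\}\le\sqrt{2K\eta\rho t}.\qedhere
\]
\end{proof}

\subsection{The perturbation theorem}\label{Sub:perturbation}

\begin{thm}\label{Thm:perturbation}
Let $T$ be a $C^\infty$ self-map of $\TT$ with $|DT|>1$. Every neighborhood $\cV$ of $T$ in $\cE^2(\TT)$ contains a nonempty open set of maps whose Lyapunov minimizing measure is unique and supported on a periodic orbit.
\end{thm}

\begin{proof}[Deduction of Theorem~\ref{Thm:main}]
Let $\cU$ be the interior of the set of maps in $\cE^2(\TT)$ with the required property. The $C^\infty$ maps are dense in $\cE^2(\TT)$, so it is enough to show that every $C^\infty$ expanding map $T$ lies in $\overline\cU$.

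Choose $N$ with $|DT^N|>1$, and put $g=\sum_{j=0}^{N-1}|DT^j|$. This function is smooth and positive, and
$$(g\circ T)\,|DT|=g+|DT^N|-1>g.$$
Let $H$ be a circle diffeomorphism whose derivative is a constant multiple of $g$. Then $|D(H\circ T\circ H^{-1})|>1$, so $H\circ T\circ H^{-1}\in\overline\cU$ by Theorem~\ref{Thm:perturbation}. Conjugation by $H$ is a homeomorphism of $\cE^2(\TT)$. It preserves periodicity and Lyapunov exponents of invariant measures, hence it preserves $\cU$. Thus $T\in\overline\cU$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm:perturbation}}

We compose $T$ with a diffeomorphism that fixes the orbit of Proposition~\ref{Pro:orbit} and contracts slightly near it.

\paragraph{Uniform constants.}
For $S\in\cV$, put
$$F_S=\log|DS|+u-u\circ S-\alpha,$$
where $u$ and $\alpha$ are still those of $T$. Shrink $\cV$ to an open neighborhood of $T$ on which, for some constant $K$, we have $\kappa\le|DS|\le K$ and $F_S$ is $K$-Lipschitz. This is possible because ${\rm Lip}(F_S)\le\|D^2S\|+M(1+\|DS\|)$ when $|DS|\ge1$.

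\paragraph{The perturbation.}
Fix a smooth function $\psi:\RR\to\RR$, supported in $[-1/2,1/2]$, with $\psi(0)=0$ and $D\psi\le D\psi(0)=1$. For example, take $\psi(t)=t\beta(t)$, where $\beta$ is an even bump function with $\beta(0)=1$ that is nonincreasing on $[0,\infty)$.

For $0<\varepsilon<1$, $0<\rho<1/(2K)$ and a $3K\rho$-separated set $\Gamma$, define $\varphi:\TT\to\TT$ by
$$\varphi(p+t)=p+t-\varepsilon\rho^2\psi(t/\rho)\qquad(p\in\Gamma,\ |t|\le\rho),$$
and $\varphi(x)=x$ elsewhere. Then $\|\varphi-{\rm id}\|_{C^2}\le\varepsilon\|\psi\|_{C^2}$, whatever $\rho$ and $\Gamma$ are. We make three choices, in this order.
\begin{enumerate}
\item Fix $\varepsilon$ so small that $T\circ\varphi\in\cV$ for all such $\rho$ and $\Gamma$.
\item Take the constant $\eta$ given by Lemma~\ref{Lem:criterion} for $K$, $\kappa$ and $\varepsilon$.
\item Fix $\rho<1/(2K)$ with $M\rho\|\psi\|<\eta$, and a $3K\rho$-separated periodic orbit $\Gamma$ of $T$ with $\sum_\Gamma F<\eta\rho$. These exist by Proposition~\ref{Pro:orbit}, applied with $\eta/(3K)$ in place of $\eta$ and with $r=3K\rho$.
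\end{enumerate}
Let $S_0=T\circ\varphi\in\cV$. Since $\varphi$ fixes each point of $\Gamma$, this is also a periodic orbit of $S_0$.

\paragraph{Estimates for $S_0$.}
For $S\in\cV$, put $G_S=F_S-\log(1-\varepsilon\rho)$. The chain rule gives
$$G_{S_0}=F\circ\varphi+(u-u\circ\varphi)+\log\frac{D\varphi}{1-\varepsilon\rho}.$$
We read off three estimates.
\begin{itemize}
\item[(a)] The first and last terms are nonnegative, so $G_{S_0}\ge-M\rho^2\|\psi\|>-\eta\rho$.
\item[(b)] On $\Gamma$ we have $G_{S_0}=F$, so $\sum_\Gamma|G_{S_0}|<\eta\rho$.
\item[(c)] If $d(x,\Gamma)\ge\rho/2$, then $\varphi(x)=x$ and $D\varphi(x)=1$, so
$$G_{S_0}(x)\ge-\log(1-\varepsilon\rho)>\varepsilon\rho.$$
\end{itemize}

\paragraph{Maps near $S_0$.}
Let $p\in\Gamma$ and $n=\#\Gamma$. Since $|DS_0^n(p)|>1$, the function $S_0^n-{\rm id}$ changes sign at $p$ in a local chart. By the intermediate value theorem, every $S$ near $S_0$ has a periodic orbit $\Gamma_S$ of $n$ points, and these points tend to those of $\Gamma$ as $S\to S_0$. Also, $G_S\to G_{S_0}$ uniformly.

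Thus, for all $S$ in a small open neighborhood of $S_0$ in $\cV$, the orbit $\Gamma_S$ is $2K\rho$-separated, and $d(x,\Gamma_S)\ge\rho$ implies $d(x,\Gamma)\ge\rho/2$. The three estimates above are strict, so on a smaller neighborhood the triple $(S,\Gamma_S,G_S)$ satisfies all the hypotheses of Lemma~\ref{Lem:criterion}. Finally, for every $S$-invariant probability measure $\nu$,
$$\int G_S\,d\nu=\lambda_S(\nu)-\alpha-\log(1-\varepsilon\rho).$$
Hence $\delta_{\Gamma_S}$ is the only Lyapunov minimizing measure of $S$. \qed

\end{document}
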